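\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainresult}{Main Results}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ch}{\mathcal H}
\newcommand{\cb}{\mathcal B}
\newcommand{\cp}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathsf A}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\hs}{\mathrm{I}_2}
\newcommand{\ur}{\mathrm U^0_{\mathrm{res}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\range}{\operatorname{range}}

\begin{document}

\title{EVERY UNITARY OPERATOR IS A SCATTERING OPERATOR\\
OF THE EXTERNAL FIELD PROBLEM IN QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
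\maketitle

\begin{abstract}
We determine which transformations of the Dirac sea an external field can bring
about. The scattering operator of a smooth, compactly supported potential is known to
satisfy the Shale-Stinespring condition and to conserve charge. We prove the converse:
these operators are dense in the group defined by the two conditions, even if only
arbitrarily weak electric potentials are admitted. If the potential may fade out
gradually, then every unitary operator on $L_2(\R^3,\C^4)$ is exactly a scattering
operator. The potential can be taken in $L_p$ in time for all $p>1$, whereas for $p=1$
the scattering map is injective and not onto. It follows that the polarization classes
of Deckert, D\"urr, Merkl and Schottenloher cannot be narrowed, and that, for any causal
choice of phase, the phase of the second quantized scattering operator can be steered
independently of everything else. No cutoff and no symmetry is assumed.
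\end{abstract}

\noindent\emph{Keywords:} Second Quantized Dirac Equation; Inverse Scattering;
Restricted Unitary Group; Controllability; Polarization Classes.

\tableofcontents

\section{Introduction}

\subsection{The Question and What is Known}

The free Dirac Hamiltonian $H^0=-i\alpha\cdot\nabla+\beta m$, $m>0$, splits
$\ch=L_2(\R^3,\C^4)$ into spectral subspaces $\ch_+\oplus\ch_-$. In Dirac's picture
$\ch_-$ is filled, and an external four-potential $\sa$ sets this sea in motion. Two
restrictions on the motion are classical. If $\sa\in C_c^\infty(\R^4,\R^4)$, the
off-diagonal parts of the scattering operator are Hilbert-Schmidt operators, so that it
lifts to Fock space, and the lift conserves charge \cite{SS,Bel,Rui}. The unitary
operators with these two properties form the group $\ur$.

Deckert, D\"urr, Merkl and Schottenloher \cite{DDMS} found the form these restrictions
take while the field is on. The sea at time $t$ lies in a \emph{polarization class}
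$C(\sa(t))$ which does not depend on the history of the field, and the evolution lifts,
uniquely up to a phase, to maps between the Fock spaces attached to these classes. The
construction was later carried over to Cauchy surfaces \cite{DM}. The phase is studied
in \cite{LM,DMN}.

These are necessary conditions, and they leave open which motions of the sea really
occur. Is there a further conservation law? Could the polarization class be replaced by
a smaller set of seas? Can one design a field with a prescribed outcome, for instance
one electron and one positron with given wave functions and nothing else?

Partial answers come from three directions. Pickl and D\"urr \cite{PD} proved that an
adiabatically switched overcritical potential creates a pair with probability tending to
one, but the state of the pair cannot be chosen. Designing fields for a desired pair
spectrum is an established problem of strong field physics. It has been treated
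numerically for spatially homogeneous fields, where the momenta decouple \cite{Koh,Heb}.

Inverse scattering theory for time-dependent potentials provides uniqueness theorems,
for the Dirac equation in \cite{Ito}; see also \cite{Ste}. These do not describe the
range of the scattering map.

In quantum control theory, approximate controllability is known for Schr\"odinger
equations with discrete spectrum \cite{BCCS} and, using large controls, for certain
equations on $\R^d$ \cite{BP}. Such results steer finitely many wave functions. The
Dirac sea consists of infinitely many, and the errors made on all of them must be square
summable. Moreover, $H^0$ has purely continuous spectrum, so there is no recurrence, and
finite propagation speed excludes general control in short time. To our knowledge,
neither the set of scattering operators nor its closure has been identified before.

\subsection{What is Proved Here}

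We use only electric potentials $V=e\sa_0$, $\vec\sa=0$, and obtain the following.

\begin{enumerate}[1.]
\item The scattering operators $S^V$, $V\in C_c^\infty(\R^4,\R)$, are dense in $\ur$,
in a topology which gives strong convergence on Fock space up to phases. Arbitrarily
weak potentials suffice; see Theorem \ref{thm:density}.
\item \emph{Every} unitary operator on $\ch$ equals $S^V$ for a smooth, arbitrarily
small $V$ which vanishes in the past, tends to zero in the future with all its
derivatives, and satisfies $\int\|V(t)\|_\infty^p\,dt<\infty$ for all $p>1$; see
Theorem \ref{thm:exact}.
\item The threshold is sharp. For $p=1$ the scattering operator determines such a
potential, and not every unitary operator occurs; see Theorem \ref{thm:rigid}.
\item Every sea in the class $C(\sa(t))$ is a limit of seas produced by suitable
histories, and for every causal phase convention all phases occur in the limit; see
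Theorems \ref{thm:classes} and \ref{thm:phase}.
\end{enumerate}

As in \cite{DDMS}, the potentials are prescribed freely. They are not required to solve
the source-free Maxwell equations, and back reaction is not included. We give no bounds
on the durations and sizes of the pulses.

\paragraph{The Mechanism.}
This paragraph is informal; the proofs are in Sections \ref{sec:group} and
\ref{sec:dirac}. After a long time $L$, a wave packet has sorted itself by velocity:
near the point $x$ it is a plane wave with velocity $x/L$. A weak potential proportional
to $\cos(2m\sqrt{L^2-|x|^2})$ satisfies the Bragg condition for back reflection at every
point, for both spins and both signs of the energy. Applied for the right duration, it
reverses all these waves, which refocus at time $2L$. This mirror varies slowly in time,
so it creates almost no pairs, although it fills a huge volume.

The mirror replaces the missing recurrence. It lets a weak pulse act on the same wave
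functions again and again, so that its first order effect adds up coherently. The first
order effects generate the whole group. To pass from approximation to equality, we
correct the remaining errors one after another. Each correction is broken up into steps
which reflect only a narrow range of velocities. A given wave function is then hardly
disturbed at any moment, and the limit $t\to\infty$ exists.

Several ideas are borrowed. Two-wave Bragg resonance is the principle of thick holograms
\cite{Kog}, and refocusing by a brief change of the medium is known as a time mirror
\cite{Bac,Rec}. Attaching a Lie algebra to a reachable set is a standard device of
control theory \cite{JS}. Lemma \ref{lem:slow} iterates the partial integration behind
the operator $Q$ of \cite{DDMS}, in the spirit of \cite{Nen,LM}. The topology on $\ur$
is the one used in \cite{Was}. Theorem \ref{thm:rigid}, which we include to show
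sharpness, uses the high energy method of \cite{Ito,Ste} and anti-locality \cite{SG}.

\section{The Restricted Unitary Group}\label{sec:group}

\subsection{Topology}

We choose units with $\hbar=c=m=1$ and put $D=-i\nabla$. Then $H^0=h(D)$, and the
projectors onto $\ch_\pm$ are $P_\pm=P_\pm(D)$, where
\[
h(p)=\alpha\cdot p+\beta,\qquad E(p)=\sqrt{1+|p|^2},\qquad
P_\pm(p)=\tfrac12\big(1\pm h(p)/E(p)\big).
\]
The parity operator $(\cp\phi)(x)=\beta\phi(-x)$ commutes with $H^0$, and $\cp^2=1$.
We write $\hat\phi$ for the unitary Fourier transform,
$K_{\kappa\kappa'}=P_\kappa KP_{\kappa'}$ for $\kappa,\kappa'=\pm$, and
$K_\odd=K_{+-}+K_{-+}$. An operator with $K_\odd=0$ is called even. The Hilbert-Schmidt
class is $\hs$, with norm $\|\cdot\|_2$. Since $\|K_\odd\|_2=\|[P_+,K]\|_2$, the bounded
operators with $K_\odd\in\hs$ form a Banach algebra $\cb$ with the norm
$\|K\|+\|K_\odd\|_2$. We fix an orthonormal basis $(e_i)_{i\ge1}$ of $\ch$.

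\begin{definition}[The Group $\ur$]
Let $\ur$ be the group of unitary $W\in\cb$ for which the Fredholm operator $W_{--}$ on
$\ch_-$ has index zero. For unitary $W,W'\in\cb$ we put
\[
d(W,W')=\sum_{i}2^{-i}\|(W-W')e_i\|+\|(W-W')_\odd\|_2 .
\]
Convergence in $\ur$ refers to this metric. It means strong convergence together with
convergence of the odd parts in $\hs$.
\end{definition}

On the Fock space with vacuum $\Omega$, let $a^*(\phi)$ and $a(\phi)$ be the field
operators, with $a(\phi)\Omega=0$ for $\phi\in\ch_+$ and $a^*(\phi)\Omega=0$ for
$\phi\in\ch_-$. By \cite{SS}, each $W\in\ur$ has a \emph{lift}, that is, a unitary
$\widetilde W$ with $\widetilde Wa^*(\phi)=a^*(W\phi)\widetilde W$ for all $\phi$. It is
unique up to a phase.

We shall often use the following fact, which is proved by approximating $K$ by
operators of finite rank:
\begin{equation}\label{eq:star}
Y_j\to Y,\ Z_j^*\to Z^*\text{ strongly},\ K_j\to K\text{ in }\hs
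\quad\Longrightarrow\quad Y_jK_jZ_j\to YKZ\text{ in }\hs .
\end{equation}

\begin{lemma}[Properties of the Topology]\label{lem:top}\mbox{}
\begin{enumerate}[(a)]
\item Multiplication in $\ur$ is continuous.
\item Let $W_j\in\ur$, let $W\in\cb$ be unitary, and let $d(W_j,W)\to0$. Then
$\|W_jQW_j^*-WQW^*\|_2\to0$ whenever $Q-P_-\in\hs$, and $W\in\ur$.
\item If $X_j,X\in\cb$ are skew-adjoint, $X_j\to X$ strongly and
$\|(X_j-X)_\odd\|_2\to0$, then $e^{X_j}\to e^X$ in $\ur$.
\item If $W_j\to W$ in $\ur$, then $\widetilde W_j\to\widetilde W$ strongly for a
suitable choice of phases.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:star} to $[P_+,WW']=[P_+,W]W'+W[P_+,W']$.

(b) The first claim follows from \eqref{eq:star} and
$W_jQW_j^*-P_-=W_j(Q-P_-)W_j^*+[W_j,P_-]W_j^*$. In particular, for large $j$ the
projector $Q'=WP_-W^*$ maps $W_j\ch_-$ isomorphically onto $W\ch_-$. On $W_j\ch_-$ the
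operators $P_-Q'$ and $P_-$ differ by a compact operator. Hence $P_-:W\ch_-\to\ch_-$ has
the same index as $P_-:W_j\ch_-\to\ch_-$, which is zero.

(c) We have $e^X\in\ur$ by homotopy invariance of the index. Strong convergence follows
from the exponential series. For the odd parts use \eqref{eq:star} and dominated
convergence in $[P_+,e^X]=\int_0^1e^{sX}[P_+,X]e^{(1-s)X}ds$.

(d) By (a) we may assume $W=1$. The expected number of electrons and holes in
$\widetilde W_j\Omega$ equals $\|(W_j)_\odd\|_2^2$. Therefore
$\widetilde W_j\Omega\to\Omega$ for suitable phases. Since $a^*(W_j\phi)\to a^*(\phi)$
in norm, convergence follows on all polynomials in the field operators applied to
$\Omega$, and these vectors are dense.
\end{proof}

\begin{lemma}[Finite Rank is Enough]\label{lem:finite}
The unitary operators $W$ for which $W-1$ has finite rank are dense in $\ur$.
\end{lemma}

\begin{proof}
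Let $W\in\ur$ and $Q=WP_-W^*$. The operator
\[
T=QP_-+(1-Q)P_+=1+(Q-P_-)(P_--P_+)\in1+\hs
\]
is the direct sum of two Fredholm operators $\ch_-\to Q\ch$ and $\ch_+\to(1-Q)\ch$ whose
indices add up to zero. The first one is $W(W_{--})^*$, so both indices vanish. Adding
an operator of finite rank to each block, we obtain an invertible $T'\in1+\hs$ with
$T'P_-=QT'$. Then $R=T'|T'|^{-1}\in1+\hs$ is unitary and $RP_-=QR$, so $R^*W$ is even.
Taking principal logarithms gives $W=e^Ye^Z$, where $Y\in\hs$, $Z$ is bounded and even,
and both are skew-adjoint. Let $\Pi_j\to1$ be even projectors of finite rank. By Lemma
\ref{lem:top}(a),(c), $e^{\Pi_jY\Pi_j}e^{\Pi_jZ\Pi_j}\to W$.
\end{proof}

\subsection{The Lie Algebra of a Closed Semigroup}

Let $\cR\subseteq\ur$ be a closed set which contains $1$ and is stable under products.
We put
\[
\mathfrak g=\{X\in\cb\mid X^*=-X,\ e^{sX}\in\cR\text{ for all }s\in\R\},\qquad
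\mathfrak a(\cR)=\mathfrak g+i\mathfrak g .
\]

\begin{lemma}[Properties of $\mathfrak a$]\label{lem:lie}\mbox{}
\begin{enumerate}[(a)]
\item $\mathfrak a=\mathfrak a(\cR)$ is a complex Lie algebra, stable under adjoints,
whose skew-adjoint part is $\mathfrak g$.
\item If $Y_j\in\mathfrak a$, $Y_j\to Y$ and $Y_j^*\to Y^*$ strongly, and
$\|(Y_j-Y)_\odd\|_2\to0$, then $Y\in\mathfrak a$.
\item If $Q_1,Q_2\in\mathfrak a$ are orthogonal projectors with $Q_1Q_2=0$, then
$Q_1\mathfrak aQ_2\subseteq\mathfrak a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas $e^{X+Y}=\lim(e^{X/n}e^{Y/n})^n$ and
$e^{[X,Y]}=\lim(e^{X/n}e^{Y/n}e^{-X/n}e^{-Y/n})^{n^2}$ hold in the Banach algebra $\cb$,
hence in $\ur$. So $\mathfrak g$ is a real Lie algebra, which gives (a). Part (b)
follows from Lemma \ref{lem:top}(c), applied to $Y_j-Y_j^*$ and $i(Y_j+Y_j^*)$. For (c),
let $Y\in\mathfrak a$. Then $Y'=[Q_1,[Y,Q_2]]=Q_1YQ_2+Q_2YQ_1$ and
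$Y'+[Q_1,Y']=2Q_1YQ_2$.
\end{proof}

\section{Application to the Dirac Equation in an Electric Potential}\label{sec:dirac}

Let $V$ be a bounded continuous function on $\R^4$ which vanishes for $t\le t_0$, and
let $U^V(t,s)$ be the evolution generated by $H^0+V(t)$. The operator
$S^V(t)=e^{itH^0}U^V(t,t_0)e^{-it_0H^0}$ is given by the Dyson series for
\[
i\partial_tS^V(t)=e^{itH^0}V(t)e^{-itH^0}S^V(t),\qquad S^V(t)=1\text{ for }t\le t_0 .
\]
The \emph{scattering operator} $S^V$ is the strong limit of $S^V(t)$ as $t\to\infty$,
if it exists.

\subsection{Density of the Scattering Operators}

A \emph{pulse} is a function in $C_c^\infty(\R^4,\R)$. We write $V\prec V'$ if there is
a time $t_1$ such that $V$ is supported in $\{t<t_1\}$ and $V'$ in $\{t>t_1\}$. In a
chain $V_1\prec V_2\prec\dots$ this is required of every pair. With
$V^\tau(t,x)=V(t-\tau,x)$ one has
\begin{equation}\label{eq:comp}
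S^{V+V'}(t)=S^{V'}(t)S^V(t)\quad\text{if }V\prec V',\qquad\quad
S^{V^\tau}=e^{i\tau H^0}S^Ve^{-i\tau H^0}.
\end{equation}

\begin{definition}[Size of a Potential, Fading Sequences]
Fix once and for all any continuous nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with
$\Phi(r)/r\to0$ as $r\to0$. For $k\in\N_0$ put
\[
|V(t)|_k=\max_{|\gamma|\le k}\sup_x|\partial_{t,x}^\gamma V(t,x)|,\qquad
N_k(V)=\sup_t|V(t)|_k+\int_\R\Phi(|V(t)|_k)\,dt .
\]
A sequence of pulses $V_j$ is \emph{fading} if $N_k(V_j)\to0$ for every $k$ and if, for
every $T$, all but finitely many $V_j$ are supported in $\{t>T\}$.
\end{definition}

$N_k$ is invariant under time translations and subadditive on potentials with disjoint
time supports. For $\Phi(r)=r/\log(2+1/r)$, finiteness of $N_k(V)$ implies
$\int|V(t)|_k^p\,dt<\infty$ for all $p>1$.

\begin{theorem}[Density]\label{thm:density}
For every pulse $V$ one has $S^V\in\ur$. Conversely, for every $W\in\ur$ there is a
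fading sequence of pulses $V_j$ with $S^{V_j}\to W$ in $\ur$.
\end{theorem}

The proof rests on the following statements, which are proved after it:
\[
\begin{array}{ccccc}
\text{Lemma \ref{lem:far} (Far Field)}&\to&
\text{Lemma \ref{lem:bragg} (Bragg)}&\to&\text{Lemma \ref{lem:mirror} (Mirror)}\\
&\nearrow&&&\downarrow\\
\text{Lemma \ref{lem:slow} (Slow Fields)}&\to&
\text{Corollary \ref{cor:first}}&\to&\text{Theorem \ref{thm:density}}\\
&&&&\uparrow\\
&&&&\text{Lemma \ref{lem:gen} (Generation)}
\end{array}
\]
Two families of operators appear in it. The first order term of $S^V$ is
\[
X(V)=-i\int_\R e^{itH^0}V(t)e^{-itH^0}\,dt .
\]
For a pair $c=(c_+,c_-)$ of bounded functions on $\R^3$ we put
\[
\Op(c)=c_+(D)P_++c_-(-D)P_- .
\]
The sign is chosen so that, in both subspaces, the argument $p$ of $c_\pm$ labels the
waves with velocity $p/E(p)$.

\begin{proof}[Proof of Theorem \ref{thm:density} (Density)]
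The first claim is part of Corollary \ref{cor:first} (First Order). Let $\cR$ be the set
of limits in $\ur$ of $S^{V_j}$ along fading sequences. It contains $1$ and is closed by
a diagonal argument. It is also stable under products. Indeed, given two fading
sequences, we can thin out the second one so that $V_j\prec V_j'$, and then use
\eqref{eq:comp}.

By Lemma \ref{lem:mirror}(a), $\mathfrak a(\cR)$ contains $\Op(\theta)$ for all bounded
smooth $\theta_\pm$. By Lemma \ref{lem:gen} (Generation) it remains to show that
$e^{X(V)}\in\cR$ for every pulse $V$; recall that $X(sV)=sX(V)$.

Apply Lemma \ref{lem:mirror}(b) with $O=\R^3$ to a constant sequence $V_j=V$. The
resulting scattering operators converge to $S^V\cp$ in $\ur$. The case $V=0$ shows
$\cp\in\cR$. Letting a fading sequence for $\cp$ act first, we arrive at the following
statement.

\begin{quote}
For every pulse $V$ and all $k$, $T$ and $\delta>0$ there is a pulse $V^\sharp$
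supported in $\{t>T\}$ with $d(S^{V^\sharp},S^V)<\delta$. It is the sum of a time
translate of $V$ and a remainder which has disjoint time support and size $N_k<\delta$.
\end{quote}

We use this $n$ times in succession for the pulse $V/n$, with $k=n$ and sufficiently
small $\delta$. This gives a pulse $V_n$ supported in $\{t>n\}$ with
$d\big(S^{V_n},(S^{V/n})^n\big)<1/n$. It consists of $n$ translates of $V/n$ and a
remainder of size $N_n<1/n$, all with disjoint time supports. Hence, for fixed $k$ and
$n\ge k$,
\[
N_k(V_n)\le \frac{C_k}{n}+C\,n\,\Phi\Big(\frac{C_k}{n}\Big)+\frac1n\longrightarrow0 ,
\]
so the sequence $(V_n)$ is fading. By Corollary \ref{cor:first},
$(S^{V/n})^n=(1+X(V)/n+O(n^{-2}))^n$ converges to $e^{X(V)}$ in $\cb$.
\end{proof}

We turn to the lemmas. The first one controls the whole sea at once.

\begin{lemma}[Slow Fields]\label{lem:slow}
Let $0<\eta\le1$. Let $V\in C^\infty(\R^4,\C)$ be supported in $I\times B$, where $B$
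is a ball and $I$ is a compact interval of length at most $c/\eta$. Assume
$|\partial_t^j\partial_x^\gamma V|\le c_{j\gamma}\eta^{j+1}$ for all $j,\gamma$. Then for
every $n\ge2$
\[
\|S^V_\odd\|_2\le C_n\,\eta^n|B|^{1/2},
\]
where $C_n$ depends only on $n$, $c$ and the $c_{j\gamma}$.
\end{lemma}

\begin{proof}
Write $E=E(D)$. We say that a smooth family of operators $K(t)$, vanishing for
$t\notin I$, has \emph{type} $(r,l)$ if for all $j\ge0$ and all real $a,b$ with $a+b=r$
\[
\|E^a\,\partial_t^jK\,E^b\|\le C\eta^{l+j},\qquad
\|E^a\,\partial_t^jK\,E^{b-2}\|_2\le C\eta^{l+j}|B|^{1/2},
\]
with constants independent of $t$, $\eta$ and $B$. The following rules hold.
\begin{enumerate}[(i)]
\item Type $(r,l)$ implies type $(r',l')$ for $r'\le r$, $l'\le l$. Types add under
products, $\partial_t$ adds $(0,1)$, and multiplication by $P_\pm$ preserves the type.
\item $V$ has type $(0,1)$. The first bound is the usual one for multipliers on Sobolev
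spaces. The second follows from $E(p)^aE(q)^{-a}\le CE(p-q)^{|a|}$, which gives
$\|E^aVE^{-a-2}\|_2\le C\|E(\cdot)^{-2}\|_{L_2}\|V(t)\|_{H^{|a|}}$, and likewise for
$\partial_t^jV$.
\item The map $\mathcal IK=\int_0^\infty e^{-\lambda E}Ke^{-\lambda E}d\lambda$
satisfies $E\,\mathcal IK+\mathcal IK\,E=K$ and adds $(1,0)$ to the type. Indeed,
$\int_0^\infty\|E^{1/2}e^{-\lambda E}\phi\|^2d\lambda=\frac12\|\phi\|^2$ and the
Cauchy-Schwarz inequality give $\|E^{1/2}\,\mathcal IK\,E^{1/2}\|\le\frac12\|K\|$. The
same bound holds in $\hs$, because the kernel of $K$ is multiplied by
$\sqrt{E(p)E(q)}/(E(p)+E(q))$.
\end{enumerate}

For $Z=P_+ZP_-$ consider the Riccati expression
\[
R(Z)=i\dot Z-EZ-ZE-V_{+-}-V_{++}Z+ZV_{--}+ZV_{-+}Z .
\]
Define $Z_0=0$, $R_n=R(Z_n)$, $\Delta_n=\mathcal IR_n$ and $Z_{n+1}=Z_n+\Delta_n$. Then
$R_0=-V_{+-}$ and
\[
R_{n+1}=i\dot\Delta_n-V_{++}\Delta_n+\Delta_nV_{--}
+\Delta_nV_{-+}Z_{n+1}+Z_nV_{-+}\Delta_n .
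\]
By induction, $Z_n$ has type $(1,1)$ and $R_n$ has type $(n,n+1)$. In particular,
$\|R_n(t)\|_2\le C\eta^{n+1}|B|^{1/2}$ for $n\ge2$.

Let $t_0$ lie before $I$ and put $\Xi(t)=(P_+-Z_n(t))U^V(t,t_0)P_-$. On $H^1$ the Dirac
equation gives
\[
i\dot\Xi=(E+V_{++}-Z_nV_{-+})\,\Xi-R_n\,U^V(t,t_0)P_-,\qquad\Xi(t_0)=0 .
\]
Both $U^V$ and the evolution generated by $E+V_{++}-Z_nV_{-+}$ are bounded by
$e^{C\eta|I|}\le C'$. Duhamel's formula yields
$\|\Xi(t)\|_2\le C\int_I\|R_n\|_2\,dt\le C\eta^n|B|^{1/2}$. For $t$ after $I$ we have
$Z_n(t)=0$, so $\|\Xi(t)\|_2=\|S^V_{+-}\|_2$. The bound for $S^V_{-+}$ is obtained by
exchanging $P_+$ and $P_-$ and replacing $E$ and $\mathcal I$ by $-E$ and $-\mathcal I$
in the equations.
\end{proof}

\begin{corollary}[First Order]\label{cor:first}
For every pulse $V$ one has $S^V\in\ur$, and
$S^{\lambda V}=1+\lambda X(V)+O(\lambda^2)$ in $\cb$.
\end{corollary}

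\begin{proof}
By the Dyson series, $\lambda\mapsto S^{\lambda V}$ is entire in the operator norm. By
Lemma \ref{lem:slow} with $\eta=1$, its odd part is locally bounded in $\hs$. Having
holomorphic matrix elements, the odd part is then holomorphic in $\hs$. So the map is
entire with values in $\cb$. The index of $S^{\lambda V}_{--}$ is constant for
$0\le\lambda\le1$.
\end{proof}

Next we describe wave packets at a late time $L\ge1$. We parametrize the ball $|x|<L$ by
\begin{equation}\label{eq:param}
x=\frac{Lp}{E(p)},\quad p\in\R^3,\qquad\text{so that}\qquad
\frac{L}{E(p)}=\sqrt{L^2-|x|^2},\quad d^3x=\frac{L^3}{E(p)^5}\,d^3p .
\end{equation}
For $n\in\mathbb Z$ we define isometries $J_n$ of $L_2(\R^3,\C^4)$ by
\[
(J_nf)(x)=L^{-3/2}E(p)^{5/2}\,e^{-inL/E(p)}f(p)\quad\text{for }|x|<L,
\]
and $(J_nf)(x)=0$ otherwise.

\begin{lemma}[Far Field]\label{lem:far}
Let $f\in C_c^\infty(\R^3,\C^4)$ and $\kappa=\pm1$.
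\begin{enumerate}[(a)]
\item If $\hat\phi(p)=f(\kappa p)$, then
$\|e^{-i\kappa LE(D)}\phi-e^{-3\pi i\kappa/4}J_\kappa f\|\to0$ as $L\to\infty$.
\item $\|H^0J_nf-J_n(h(np)f)\|\le CL^{-1}\|f\|_{C^1}$, where $C$ depends only on a
compact set containing the support of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $x=Ly$. For $|y|>1$ the phase $q\mapsto q\cdot y-\kappa E(q)$ has no stationary
point. For $y=p/E(p)$ it has exactly one, $q=\kappa p$. There it takes the value
$-\kappa/E(p)$, and its Hessian has signature $-3\kappa$ and determinant of modulus
$E(p)^{-5}$. By the method of stationary phase, the functions
$L^{3/2}(e^{-i\kappa LE(D)}\phi)(Ly)$, multiplied by $e^{i\kappa L/E(p)}$ on $|y|<1$,
converge almost everywhere to $e^{-3\pi i\kappa/4}E(p)^{5/2}f(p)1_{|y|<1}$. They have the
same $L_2$ norm as this limit, so they converge in $L_2$.

(b) By \eqref{eq:param}, $De^{-inL/E(p)}=np\,e^{-inL/E(p)}$. The remaining factor in
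$J_nf$ is $L^{-3/2}$ times a smooth function of $x/L$.
\end{proof}

\begin{lemma}[Bragg Resonance]\label{lem:bragg}
Let $v,w\in C_c^\infty\big((0,1)\times(\R^3\setminus\{0\})\big)$, with $v$ real and $w$
complex. Put $\eta=L^{-1/4}$ and define a pulse $G_L$ in the coordinates
\eqref{eq:param} by
\[
G_L(L+s,x)=\eta\,v(\eta s,p)
+2\eta E(p)\operatorname{Re}\big(w(\eta s,p)\,e^{2iL/E(p)}\big),
\]
and $G_L=0$ for $|x|\ge L$. With $w_+=w$ and $w_-=\overline w$, let
$a_\kappa(\sigma,p)$ and $b_\kappa(\sigma,p)$ solve
\begin{equation}\label{eq:rabi}
\partial_\sigma a_\kappa=-iva_\kappa-\overline{w_\kappa}\,b_\kappa,\qquad
\partial_\sigma b_\kappa=-ivb_\kappa+w_\kappa a_\kappa,\qquad
(a_\kappa,b_\kappa)|_{\sigma=0}=(1,0).
\end{equation}
Then, as $L\to\infty$, one has $N_k(G_L)\to0$ for all $k$, $\|S^{G_L}_\odd\|_2\to0$,
and for every $\phi\in\ch$
\begin{equation}\label{eq:bragg}
\sup_{0\le\sigma\le1}\big\|S^{G_L}(L+\sigma/\eta)\phi-\Op(a(\sigma))\phi
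-e^{2iLH^0}\cp\Op(b(\sigma))\phi\big\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The support of $G_L$ lies in $L<t<L+1/\eta$ and $|x|\le cL$ for some $c<1$. There all
derivatives of $\sqrt{L^2-|x|^2}$ of positive order are bounded uniformly in $L$. Hence
$|\partial_t^j\partial_x^\gamma G_L|\le c_{j\gamma}\eta^{j+1}$. This gives
$N_k(G_L)\le C\eta+\eta^{-1}\Phi(C\eta)\to0$. Lemma \ref{lem:slow} (Slow Fields) with
$n=7$ gives $\|S^{G_L}_\odd\|_2\le C\eta^7L^{3/2}=C\eta$.

Since $|a_\kappa|^2+|b_\kappa|^2=1$, it suffices to prove \eqref{eq:bragg} for a total
set of vectors. We take $\phi\in\ch_\kappa$ with $\hat\phi(p)=f(\kappa p)$ and
$f\in C_c^\infty$. Writing $E=E(p)$, we then have $h(\kappa p)f=\kappa Ef$. From
$\beta h(p)=h(-p)\beta$ and $\beta h+h\beta=2$ we get, with $f'=(1-\kappa E\beta)f$,
\begin{equation}\label{eq:eigen}
h(-\kappa p)\beta f=\kappa E\beta f,\qquad h(\kappa p)f'=-\kappa Ef',\qquad
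h(-\kappa p)\beta f'=-\kappa E\beta f' .
\end{equation}
Define amplitudes $u_n(\sigma,p)$ by
\[
u_\kappa=a_\kappa f,\qquad u_{-\kappa}=-i\kappa\,b_\kappa\beta f,\qquad
u_n=0\text{ otherwise}.
\]
They satisfy $(\kappa E-h(np))u_n=0$. The potential acts by
\[
G_LJ_nu=\eta\big(J_n(vu)+J_{n-2}(Ewu)+J_{n+2}(E\overline wu)\big),
\]
which leads us to consider
\[
g_n=i\partial_\sigma u_n-vu_n-E\,(wu_{n+2}+\overline wu_{n-2}).
\]
These functions vanish unless $n\in\{\pm1,\pm3\}$, and \eqref{eq:rabi} gives
\[
g_\kappa=-i\,\overline{w_\kappa}\,b_\kappa f',\qquad
g_{-\kappa}=\kappa\,w_\kappa a_\kappa\beta f' .
\]
All $g_n$ are supported in the support of $w$. The equations
$(\kappa E-h(np))r_n=-g_n$ have smooth solutions supported in the same set. For
$n=\pm1$ we take $r_n=-g_n/(2\kappa E)$, by \eqref{eq:eigen}. For $n=\pm3$ the matrix is
invertible, because $E(3p)>E(p)$ for $p\ne0$. Put
\[
\psi(s)=\sum_{n\in\{\pm1,\pm3\}}J_n\big(e^{-i\kappa Es}(u_n+\eta r_n)(\eta s,\cdot)\big),
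\qquad0\le s\le1/\eta .
\]
The amplitudes in this sum have $C^1$ norms $O(1/\eta)$, so the error in Lemma
\ref{lem:far}(b) is $O(1/(\eta L))=O(\eta^3)$. Therefore, in norm,
\[
\big(i\partial_s-H^0-G_L(L+s)\big)\psi
=\sum_nJ_n\Big(e^{-i\kappa Es}\big[(\kappa E-h(np))(u_n+\eta r_n)+\eta g_n\big]\Big)
+O(\eta^2)=O(\eta^2).
\]
Since $\psi(0)=J_\kappa f$, Duhamel's formula gives
$U^{G_L}(L+s,L)J_\kappa f=\psi(s)+O(\eta)$. In the same way, for fixed $\sigma$,
$e^{-isH^0}J_nu_n(\sigma)=J_n(e^{-i\kappa Es}u_n(\sigma))+O(\eta^2)$. Taking
$s=\sigma/\eta$ we obtain, uniformly in $\sigma$,
\begin{equation}\label{eq:ladder}
e^{isH^0}U^{G_L}(L+s,L)J_\kappa f
=J_\kappa(a_\kappa f)-i\kappa J_{-\kappa}(b_\kappa\beta f)+O(\eta).
\end{equation}
By Lemma \ref{lem:far}(a), with $\zeta=e^{-3\pi i\kappa/4}$ and up to errors $o(1)$,
\begin{gather*}
e^{-iLH^0}\phi=\zeta J_\kappa f,\qquad
e^{-iLH^0}\Op(a)\phi=\zeta J_\kappa(a_\kappa f),\\
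e^{iLH^0}\cp\Op(b)\phi=\zeta^{-1}J_{-\kappa}(b_\kappa\beta f).
\end{gather*}
These errors are uniform in $\sigma$, since the amplitudes range over compact subsets of
$L_2$. Multiplying \eqref{eq:ladder} by $\zeta e^{iLH^0}$ and using $-i\kappa\zeta^2=1$
proves \eqref{eq:bragg}.
\end{proof}

For an open set $O\subseteq\R^3$ let $\Pi_O=\Op(1_O,1_O)$. This projector commutes with
$H^0$. We call a sequence of pulses $V_j$ \emph{confined to $O$} if
\[
\sup_t\|(S^{V_j}(t)-1)\phi\|\to0\qquad\text{for all }\phi\in\ker\Pi_O .
\]
By \eqref{eq:comp}, a time-ordered sum of finitely many such sequences is again confined
to $O$. Confinement will be needed in Subsection \ref{sec:exact}.

\begin{lemma}[Mirror and Phase Plate]\label{lem:mirror}\mbox{}
\begin{enumerate}[(a)]
\item For all smooth real $\theta_\pm$ there is a fading sequence $F_j$ with
$S^{F_j}\to\Op(e^{-i\theta})$ in $\ur$.
\item Let $O\subseteq\R^3$ be open and let $(V_j)$ be any sequence of pulses. There are
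times $\tau_j$ and fading sequences $M_j$, $F_j$ with $M_j\prec V_j^{\tau_j}\prec F_j$,
where $M_j$ is supported in $\{t<\tau_j-1\}$, such that $V_j'=M_j+V_j^{\tau_j}+F_j$ is
confined to $O$ and
\[
S^{V_j'}=Y_j\,S^{V_j}Z_j,\qquad Y_j=S^{F_j}e^{i\tau_jH^0},\quad
Z_j=e^{-i\tau_jH^0}S^{M_j}.
\]
The odd parts of $Y_j$ and $Z_j$ tend to zero in $\hs$, and $Y_j\to1$, $Z_j\to\cp$
strongly on $\range\Pi_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a real $\rho\in C_c^\infty((0,\frac12))$ with $\int\rho=1$. Take real
$\chi_j\in C_c^\infty(O\setminus\{0\})$ such that, for each $p\in O\setminus\{0\}$,
$\chi_j(p)=1$ for all large $j$. We use two choices of data in Lemma \ref{lem:bragg}.

The \emph{mirror} has $v=0$ and $w=\frac\pi2\chi_j(p)\rho(\sigma)$. Where $\chi_j=1$,
equation \eqref{eq:rabi} gives $(a_\kappa,b_\kappa)=(0,1)$ at $\sigma=1$.

The \emph{phase plate} for $\theta_\pm$ has
\[
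v=\chi_j(p)\nu(p)\rho(\sigma),\qquad
w=\tfrac\pi2\chi_j(p)\big(\rho(\sigma)+e^{i\vartheta(p)}\rho(\sigma-\tfrac12)\big),
\]
with $\nu=\pi+\frac12(\theta_++\theta_-)$ and $\vartheta=\frac12(\theta_+-\theta_-)$.
Where $\chi_j=1$, the pair $(a_\kappa,b_\kappa)$ equals $(0,e^{-i\nu})$ at
$\sigma=\frac12$ and $(-e^{-i\nu-i\kappa\vartheta},0)=(e^{-i\theta_\kappa},0)$ at
$\sigma=1$.

In both cases $(a_\kappa,b_\kappa)=(1,0)$ for all $\sigma$ if $p\notin O$.

For the data with index $j$, call $L\ge j$ \emph{good} if $N_j(G_L)$,
$\|S^{G_L}_\odd\|_2$ and the errors \eqref{eq:bragg} for $\phi=e_1,\dots,e_j$ are all at
most $1/j$. Every sufficiently large $L$ is good. Along any sequence of good values the
pulses are fading, and the error \eqref{eq:bragg} tends to zero for every $\phi\in\ch$,
by uniform boundedness. In particular, the pulses are confined to $O$.

(a) Take $O=\R^3$ and let $F_j$ be the phase plate with a good value of $L$. By
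dominated convergence, $\Op(a(1))\to\Op(e^{-i\theta})$ and $\Op(b(1))\to0$ strongly.

(b) For any pulse $V$ and any $\phi\in\ch$, differentiating $S^{V^\tau}(t)^*\phi$ gives
\begin{equation}\label{eq:decay}
\sup_t\|(S^{V^\tau}(t)-1)\phi\|\le\int_\R\|V(t)e^{-i(t+\tau)H^0}\phi\|\,dt .
\end{equation}
The right hand side tends to zero as $\tau\to\infty$, since by Lemma \ref{lem:far}(a)
free waves leave every bounded set. Let $M_j$ be the mirror with a good value $L_j$, and
put $\tau_j=2L_j$. We take $L_j$ so large that $M_j$ ends before $\tau_j-1$, that
$M_j\prec V_j^{\tau_j}$, and that \eqref{eq:decay} is at most $1/j$ for $V=V_j$,
$\tau=\tau_j$ and $\phi=e_1,\dots,e_j$. On $\range\Pi_O$ we have $\Op(a(1))\to0$ and
$\Op(b(1))\to1$ strongly. So \eqref{eq:bragg} gives $Z_j\to\cp$ there.

Let $F_j$ be the phase plate for $\theta_\kappa=\kappa\tau_jE$, for which
$\Op(e^{-i\theta})=e^{-i\tau_jH^0}$. We use a good value of $L$ so large that $F_j$
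follows $M_j$ and $V_j^{\tau_j}$, and that the error \eqref{eq:bragg} is also at most
$1/j$ for $\phi=e^{i\tau_jH^0}e_i$, $i\le j$. Then, for every $\phi\in\ch$,
\[
\|Y_j\phi-\phi\|\le3\,\|\Op(1_{\chi_j\ne1},1_{\chi_j\ne1})\phi\|+o(1),
\]
which tends to zero for $\phi\in\range\Pi_O$. Each of the three summands of $V_j'$ is
confined to $O$, and the formula for $S^{V_j'}$ is \eqref{eq:comp}.
\end{proof}

\begin{lemma}[Generation]\label{lem:gen}
Let $\cR$ be as in Lemma \ref{lem:lie}. If $\mathfrak a=\mathfrak a(\cR)$ contains
$X(V)$ for all pulses $V$ and $\Op(\theta)$ for all bounded smooth $\theta_\pm$, then
$\cR=\ur$.
\end{lemma}

\begin{proof}
In momentum space $X(V)_{\kappa\kappa'}$ has the kernel
\begin{equation}\label{eq:kernel}
-i\,\check V\big(\kappa E(p)-\kappa'E(q),\,p-q\big)\,P_\kappa(p)P_{\kappa'}(q),
\end{equation}
where $\check V(\omega,k)=(2\pi)^{-3}\int e^{i\omega t-ik\cdot x}V(t,x)\,dt\,dx$. For each
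$(\omega,k)$ there is a pulse with $\check V(\omega,k)\neq0$. The relation
$h(p)h(q)+h(q)h(p)=2(1+p\cdot q)$ gives
\[
P_\kappa(q)P_\kappa(p)P_\kappa(q)
=\frac12\Big(1+\frac{1+p\cdot q}{E(p)E(q)}\Big)P_\kappa(q).
\]
The scalar factor is positive, and it is smaller than one for $p\ne q$. Hence
$P_\kappa(p)$ maps $\range P_\kappa(q)$ bijectively onto $\range P_\kappa(p)$, and
$P_+(p)P_-(q)\ne0$ for $p\ne q$.

\emph{Step 1: An irreducible family on $\ch_\kappa$.}
By Lemma \ref{lem:lie}(b), $\mathfrak a$ contains the projectors $Q_B=1_B(D)P_\kappa$
for all open balls $B$. By Lemma \ref{lem:lie}(c) it contains $Q_BX(V)Q_{B'}$ for
disjoint balls $B,B'$. These operators form a family $\mathcal S_\kappa$ on $\ch_\kappa$
which is stable under adjoints. We show that its commutant is trivial.

A bounded operator on $\ch_\kappa$ commuting with all $Q_B$ is multiplication by
matrices $C(p)$ acting on $\range P_\kappa(p)$. If it commutes with all of
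$\mathcal S_\kappa$, then by \eqref{eq:kernel}
\begin{equation}\label{eq:commutant}
C(p)P_\kappa(p)P_\kappa(q)=P_\kappa(p)P_\kappa(q)C(q)
\end{equation}
for almost all $(p,q)$. Fixing a suitable $q$ and solving for $C(p)$ shows that $C$ has
a continuous version, for which \eqref{eq:commutant} holds everywhere. Then $C(0)$
commutes with
\[
P_\kappa(0)P_\kappa(p)P_\kappa(q)P_\kappa(0)
=\frac{(E(p)+1)(E(q)+1)+(\alpha\cdot p)(\alpha\cdot q)}{4E(p)E(q)}\,P_\kappa(0)
\]
for all $p,q$, hence with $\alpha^1\alpha^2$ and $\alpha^2\alpha^3$. These two matrices
are invertible and anticommute, so they act irreducibly on the two-dimensional space
$\range P_\kappa(0)$. Thus $C(0)$ is a scalar, and by \eqref{eq:commutant} every $C(p)$
is the same scalar.

\emph{Step 2: The odd operators.}
Let $\mathfrak m=\{K\in\mathfrak a\mid K=K_{+-}\}$. By Lemma \ref{lem:lie}(b) this is a
closed subspace of the Hilbert space $\ch_+\otimes\overline{\ch_-}$ of Hilbert-Schmidt
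operators from $\ch_-$ to $\ch_+$. It is not zero, because it contains $X(V)_{+-}$ by
Lemma \ref{lem:lie}(c). For $K\in\mathfrak m$ and $Y_\pm\in\mathcal S_\pm$, the operators
$Y_+K=[Y_+,K]$ and $KY_-=[K,Y_-]$ lie in $\mathfrak m$. So the orthogonal projector onto
$\mathfrak m$ commutes with these left and right multiplications. By Step 1 and the
bicommutant theorem it commutes with all bounded operators on either tensor factor.
Hence it is the identity.

\emph{Step 3: The even operators.}
By Step 2, $\mathfrak a$ contains all rank one operators from $\ch_\mp$ to $\ch_\pm$.
Let $\phi,\psi\in\ch_\kappa$, and let $(\xi_j)$ be an orthonormal sequence in
$\ch_{-\kappa}$. The even operators
\[
\big[\,|\phi\rangle\langle\xi_j|,\,|\xi_j\rangle\langle\psi|\,\big]
=|\phi\rangle\langle\psi|-\langle\psi,\phi\rangle\,|\xi_j\rangle\langle\xi_j|
\]
converge to $|\phi\rangle\langle\psi|$ as required in Lemma \ref{lem:lie}(b). So
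$\mathfrak a$ contains all operators of finite rank, and $\cR$ contains all unitary $W$
with $W-1$ of finite rank. Lemma \ref{lem:finite} (Finite Rank is Enough) gives
$\cR=\ur$.
\end{proof}

\subsection{Exact Realization}\label{sec:exact}

\begin{theorem}[Every Unitary is a Scattering Operator]\label{thm:exact}
Let $W$ be any unitary operator on $\ch$, and let $k\in\N_0$, $\varepsilon>0$ and
$T\in\R$. There are pulses $V_1\prec V_2\prec\dots$, with $V_n$ supported in
$\{t>T+n\}$, such that the smooth potential $V=\sum_nV_n$ has the following properties.
\begin{enumerate}[(a)]
\item $S^V(t)\to W$ strongly as $t\to\infty$, that is, $S^V=W$.
\item $N_k(V)<\varepsilon$. For every $l$, $N_l(V)<\infty$ and $|V(t)|_l\to0$ as
$t\to\infty$.
\item If $W\in\ur$, then in addition $S^{V_1+\dots+V_n}\to W$ in $\ur$.
\end{enumerate}
\end{theorem}

As $W$ is unitary, (a) implies $S^V(t)^*\to W^*$, so the wave operators exist and are
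complete. The limit in (a) runs through all times, including those at which a mirror is
acting. This is what Lemma \ref{lem:gentle} (Gentle Realization) below provides.

\begin{proof}
By Lemma \ref{lem:top}(c) and the spectral theorem, or directly by truncating a
logarithm of $W$ to finite rank, there are $W_n\in\ur$ with $W_n\to W$ strongly. If
$W\in\ur$ we take $W_n=W$. Put $S_0=1$, and suppose that $V_1,\dots,V_{n-1}$ have been
chosen, with $S_{n-1}=S^{V_1+\dots+V_{n-1}}$. Apply Lemma \ref{lem:gentle} to the
operator $W_nS_{n-1}^{-1}\in\ur$ and the vectors $S_{n-1}e_i$, $i\le n$. We obtain a
pulse $V_n$, later than $T+n$ and than its predecessors, with
$N_{k+n}(V_n)<2^{-n}\varepsilon$, such that $S_n=S^{V_n}S_{n-1}$ satisfies
$d(S_n,W_n)<2^{-n}$ and
\begin{equation}\label{eq:step}
\sup_t\|(S^{V_n}(t)-1)S_{n-1}e_i\|\le\|(W_n-S_{n-1})e_i\|+2^{-n},\qquad i\le n .
\end{equation}
This proves (b) and (c), and it shows $S_n\to W$ strongly. So the right hand side of
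\eqref{eq:step} tends to zero for each $i$. Between the end of $V_{n-1}$ and the start
of $V_{n+1}$ one has $S^V(t)=S^{V_n}(t)S_{n-1}$. Hence $S^V(t)e_i\to We_i$, which
is (a).
\end{proof}

\begin{lemma}[Confined Realization]\label{lem:confined}
Let $O\subseteq\R^3$ be open, and let $W\in\ur$ be the identity on $\ker\Pi_O$. Then
there is a fading sequence, confined to $O$, whose scattering operators converge to $W$
in $\ur$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:density} (Density) there is a fading sequence with
$S^{V_j}\to W\cp$. Lemma \ref{lem:mirror}(b) turns it into a fading sequence $V_j'$,
confined to $O$, with $S^{V_j'}=Y_jS^{V_j}Z_j$. On $\ker\Pi_O$ these operators converge
to the identity, by confinement. On $\range\Pi_O$ they converge to $W$, because $W$
leaves this space invariant. Finally, up to terms tending to zero in $\hs$,
\[
[P_+,S^{V_j'}]=Y_j\,[P_+,W]\,\cp Z_j .
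\]
Here $[P_+,W]=\Pi_O[P_+,W]\Pi_O$. The unitary operators $Y_j$ and $\cp Z_j$ tend to the
identity on $\range\Pi_O$, and therefore so do their adjoints. By \eqref{eq:star} the
right hand side converges to $[P_+,W]$ in $\hs$.
\end{proof}

\begin{lemma}[Gentle Realization]\label{lem:gentle}
Let $W\in\ur$, let $\mathcal E\subset\ch$ be finite, and let $k$, $T$ and $\delta>0$ be
given. There is a pulse $V$ supported in $\{t>T\}$ with $N_k(V)<\delta$,
$d(S^V,W)<\delta$ and
\[
\sup_t\|(S^V(t)-1)\phi\|\le\|(W-1)\phi\|+\delta\qquad\text{for all }\phi\in\mathcal E .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite} we may assume $W=e^X$, where $X$ is skew-adjoint of finite rank
and $\|X\|\le\pi$. The spectral theorem then gives
\begin{equation}\label{eq:geodesic}
\|(e^{sX}-1)\phi\|\le\|(W-1)\phi\|,\qquad0\le s\le1 .
\end{equation}
Put $\delta'=\delta/8$. The set $\mathcal K=\{e^{sX}\phi\mid0\le s\le1,\ \phi\in\mathcal E\}$
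is compact. We can therefore cut $\R^3$ by parallel planes into finitely many open slabs
$O_a$, two of them half spaces, such that $\|\Pi_{O_a}\psi\|\le\delta'$ for all $a$ and
all $\psi\in\mathcal K$. Since $\sum_a\Pi_{O_a}=1$, we have $X=\sum_{a\le b}X_{ab}$ with
\[
X_{aa}=\Pi_{O_a}X\Pi_{O_a},\qquad X_{ab}=\Pi_{O_a}X\Pi_{O_b}+\Pi_{O_b}X\Pi_{O_a}\quad(a<b).
\]
In $\cb$ one has $\prod_{a\le b}e^{X_{ab}/n}=e^{X/n}+O(n^{-2})$. Write the $n$-th power
of this product as $W_r\cdots W_1$, where each factor is some $e^{X_{ab}/n}$. We fix $n$
so large that $d(W_r\cdots W_1,W)<\delta'$ and that every vector $W_{i-1}\cdots W_1\phi$,
$\phi\in\mathcal E$, lies within $\delta'$ of $e^{sX}\phi$ for some $s\in[0,1]$.

The factor $W_i$ is the identity on $\ker\Pi_{O(i)}$, where $O(i)$ is a union of at most
two slabs. Lemma \ref{lem:confined} gives fading sequences $V_j^{(i)}$, confined to
$O(i)$, which realize $W_i$. After thinning them out we may assume
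$V_j^{(1)}\prec\dots\prec V_j^{(r)}$. Their sums $V_j$ form a fading sequence with
$S^{V_j}\to W_r\cdots W_1$.

Let $\phi\in\mathcal E$. During the $i$-th pulse,
$S^{V_j}(t)\phi=S^{V_j^{(i)}}(t)\psi_j$ with $\psi_j\to\psi=W_{i-1}\cdots W_1\phi$. By
confinement,
\[
\limsup_j\,\sup_t\|S^{V_j^{(i)}}(t)\psi_j-\psi\|\le2\|\Pi_{O(i)}\psi\|\le6\delta' .
\]
By \eqref{eq:geodesic}, $\|\psi-\phi\|\le\|(W-1)\phi\|+\delta'$. Hence $V=V_j$ has all
the required properties for large $j$.
\end{proof}

\subsection{Rigidity for Integrable Potentials}

Theorem \ref{thm:exact} holds for every $\Phi$ with $\Phi(r)=o(r)$. We now show that it
fails for $\Phi(r)=r$, even if smallness is not required. Let $\mathcal V_1$ be the space
of bounded continuous real $V$ which vanish for sufficiently negative $t$, tend to zero
as $|x|\to\infty$ for each $t$, and satisfy $\int|V(t)|_0\,dt<\infty$. For these
potentials the Dyson series of $S^V$ converges in norm.

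\begin{theorem}[Rigidity]\label{thm:rigid}\mbox{}
\begin{enumerate}[(a)]
\item The map $V\mapsto S^V$ is injective on $\mathcal V_1$, and it omits the value $-1$.
\item A pulse $V$ is determined by the outgoing sea $S^V\ch_-$ alone. In particular,
every nonzero pulse creates pairs with positive probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\omega\in S^2$ and $Q_\omega=\frac12(1+\alpha\cdot\omega)$. As $\lambda\to\infty$
one has $P_+(p+\lambda\omega)\to Q_\omega$ and $E(p+\lambda\omega)-\lambda\to\omega\cdot p$.
Hence $e^{it\lambda}e^{-ith(D+\lambda\omega)}\to e^{-it\omega\cdot D}$ strongly on
$Q_\omega\ch$ for every $t$. This space is invariant under $V(t)$. Dominated convergence
in the Dyson series gives, strongly on $Q_\omega\ch$,
\[
e^{-i\lambda\omega\cdot x}S^Ve^{i\lambda\omega\cdot x}\to e^{-i\ell_V(x,\omega)},\qquad
\ell_V(x,\omega)=\int_\R V(t,x+t\omega)\,dt .
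\]
The function $\ell_V(\cdot,\omega)$ is continuous and vanishes at infinity. Therefore
$S^V\ne-1$, and $S^V$ determines $\ell_V$. By linearity it remains to show that
$\ell_V=0$ implies $V=0$.

Let $r>0$, $\hat g\in C_c^\infty(\{|k|>r\})$ and $\chi\in C_c^\infty((-r,r))$. Define
Schwartz functions $f_\omega$ by $\hat f_\omega(k)=|k|\chi(\omega\cdot k)\hat g(k)$.
Taking Fourier transforms and using
$|k|\int_{S^2}u(\omega\cdot k)\,d\omega=2\pi\int_{-|k|}^{|k|}u(\mu)\,d\mu$, one finds
\[
\int_{S^2}f_\omega(x-t\omega)\,d\omega=2\pi\,g(x)\int_\R\chi(\mu)e^{-it\mu}\,d\mu .
\]
With $y(t)=\int V(t,x)g(x)\,dx$ it follows that
\[
0=\int_{S^2}\int_{\R^3}f_\omega(x)\,\ell_V(x,\omega)\,dx\,d\omega
=2\pi\int_\R\chi(\mu)\int_\R e^{-it\mu}y(t)\,dt\,d\mu .
\]
So the Fourier transform of $y\in L_1(\R)$ vanishes on $(-r,r)$. Since $y$ is supported
in a half line, this transform is the continuous boundary value of a function holomorphic
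in a half plane. Hence $y=0$. Thus the spatial Fourier transform of $V(t,\cdot)$ is
supported at the origin. So $V(t,\cdot)$ is a polynomial vanishing at infinity, and
$V=0$.

(b) Suppose $S^V\ch_-=S^{V'}\ch_-$. Then $W=(S^{V'})^*S^V$ commutes with $P_\pm$. By
finite propagation speed there is $R$ such that $W\phi=\phi$ whenever $\phi$ is supported
in $\{|x|>R\}$. So $W$ also fixes the vectors $P_\pm\phi$. These are dense in $\ch_\pm$.
Indeed, a vector $\psi\in\ch_\pm$ orthogonal to all of them has compact support, so
$\hat\psi$ is entire, and $h(p)\hat\psi(p)=\pm E(p)\hat\psi(p)$ for real $p$. If
$\psi\ne0$, the restriction of $E$ to some straight line would extend meromorphically to
$\C$. This is impossible, because its square has simple zeros. Hence $W=1$, and (a) gives
$V=V'$.
\end{proof}

\subsection{Varying Fock Spaces and the Phase}

We recall the result of \cite{DDMS} (Theorem ``Dirac Time-Evolution with External
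Field''). Two closed subspaces of $\ch$ of infinite dimension and codimension belong to
the same polarization class if their projectors differ by a Hilbert-Schmidt operator and
their relative index is zero. Unitary operators map classes to classes. To each
$A\in C_c^\infty(\R^3,\R^4)$ there is attached a class $C(A)$, where $C(0)$ is the class
of $\ch_-$. For every $\sa\in C_c^\infty(\R^4,\R^4)$, the Dirac evolution
$U^\sa(t_1,t_0)$ maps $C(\sa(t_0))$ to $C(\sa(t_1))$. The stabilizer of $C(0)$ is $\ur$.
We prove the converse.

\begin{theorem}[Polarization Classes are Exhausted]\label{thm:classes}
Let $A,A'\in C_c^\infty(\R^3,\R^4)$, and let $W$ be any unitary operator which maps $C(A)$
to $C(A')$. There are times $T_j$ and potentials $\sa_j\in C_c^\infty(\R^4,\R^4)$ with
$\sa_j(0)=A$ and $\sa_j(T_j)=A'$ such that $U_j=U^{\sa_j}(T_j,0)$ satisfies
\[
U_j\to W\text{ strongly},\qquad\|U_jQU_j^*-WQW^*\|_2\to0
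\]
for the projector $Q$ onto any element of $C(A)$.
\end{theorem}

Any element of $C(A)$ can be mapped onto any element of $C(A')$ by such a $W$. So no
proper subset of $C(A')$ which is closed in the Hilbert-Schmidt distance contains the
seas produced by all histories.

\begin{proof}
Take a real $\rho\in C_c^\infty((-1,1))$ with $\rho(0)=1$, and put
$U_{\rm in}=e^{iH^0}U^{\rho A}(1,0)$ and $U_{\rm out}=U^{\rho A'}(0,-1)e^{iH^0}$. By the
quoted theorem, $W'=U_{\rm out}^{-1}WU_{\rm in}^{-1}$ lies in $\ur$. Theorem
\ref{thm:density} gives pulses $V_j$, supported in $\{t>1\}$, with $S^{V_j}\to\cp W'$.
Take $M_j$, $\tau_j$, $Z_j$ from Lemma \ref{lem:mirror}(b) with $O=\R^3$, thinned out so
that $1$ and $V_j$ precede $M_j$, and put $T_j=\tau_j$. Then
\[
U^{V_j+M_j}(T_j,0)=Z_jS^{V_j}\to W'\quad\text{in }\ur .
\]
Let $\sa_j$ be the sum of $\rho(t)A$, of $\rho(t-T_j)A'$, and of the four-potential
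corresponding to $V_j+M_j$. Then $U_j=U_{\rm out}Z_jS^{V_j}U_{\rm in}$. Since
$U_{\rm in}QU_{\rm in}^*-P_-\in\hs$, the claim follows from Lemma \ref{lem:top}(b).
\end{proof}

A \emph{causal phase convention} assigns to each pulse $V$ a lift $\mathbf S^V$ of $S^V$
such that $\mathbf S^{V+V'}=\mathbf S^{V'}\mathbf S^V$ whenever $V\prec V'$. An example
is constructed in \cite{LM}. We assume no continuity in $V$.

\begin{theorem}[All Phases Occur]\label{thm:phase}
For any causal phase convention, every lift of every $W\in\ur$ is the strong limit of
$\mathbf S^{V_j}$ along a fading sequence.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the set of lifts $\widetilde W$ for which there is a fading sequence
with $S^{V_j}\to W$ in $\ur$ and $\mathbf S^{V_j}\to\widetilde W$ strongly. This set is
stable under products, and under strong limits along which the one-particle operators
converge in $\ur$. By Theorem \ref{thm:density}, Lemma \ref{lem:top}(d) and the
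compactness of the circle, it contains at least one lift of each $W\in\ur$. It remains to
show that it contains all phases.

The phases in $\mathcal L$ form a nonempty closed subsemigroup of the circle, hence a
subgroup. Multiplying an element of $\mathcal L$ over $W$ by one over $W^{-1}$ gives such
a phase, so $\mathcal L$ is a group. Group commutators of lifts do not depend on their
phases, and thus all of them lie in $\mathcal L$.

Let $(\xi_j^\pm)$ be orthonormal sequences in $\ch_\pm$, let $\gamma\in\R$, and put
$n_j^\pm=a^*(\xi_j^\pm)a(\xi_j^\pm)$. The operator $e^{-i\gamma n_j^+}$ is a lift of
$\exp(-i\gamma|\xi_j^+\rangle\langle\xi_j^+|)$. Its commutator with a lift of the exchange
of $\xi_j^+$ and $\xi_j^-$ is $e^{-i\gamma n_j^+}e^{i\gamma n_j^-}\in\mathcal L$. The
underlying one-particle operators are even and tend to $1$ strongly, while $n_j^+\to0$
and $n_j^-\to1$ strongly. Hence $e^{i\gamma}\in\mathcal L$.
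\end{proof}

\section{Summary: What an External Field Can Do}

Theorems \ref{thm:density} (Density), \ref{thm:exact} (Every Unitary is a Scattering
Operator), \ref{thm:rigid} (Rigidity), \ref{thm:classes} (Polarization Classes are
Exhausted) and \ref{thm:phase} (All Phases Occur), together with Lemma \ref{lem:top} and
the quoted result of \cite{DDMS}, give the following picture.

\begin{mainresult}[Range of the Scattering Map]
For the Dirac equation with positive mass in $3+1$ dimensions the following hold.
\begin{enumerate}[1.]
\item The closure of the set of scattering operators of potentials in
$C_c^\infty(\R^4,\R^4)$ is exactly $\ur$. Arbitrarily weak and arbitrarily late electric
potentials suffice. For any causal phase convention, their second quantized scattering
operators approximate every lift of every element of $\ur$, phase included.
\item Every unitary operator on $\ch$ is exactly the scattering operator of a smooth,
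arbitrarily small electric potential $V$. It vanishes in the past, has compact support in
each bounded time interval, and satisfies $\int|V(t)|_k^p\,dt<\infty$ for all $k$ and all
$p>1$.
\item For such potentials with $\int|V(t)|_0\,dt<\infty$, the scattering map is injective
and not onto.
\item The seas which can be reached from a given sea in $C(A)$, by histories that start
with $A$ and end with $A'$, are dense in $C(A')$.
\end{enumerate}
\end{mainresult}

We close with two examples. Let $\xi^\pm\in\ch_\pm$ be any unit vectors, and let $W$
exchange them and fix their orthogonal complement. By Theorem \ref{thm:exact}(c) and
Lemma \ref{lem:top}(d), there is an arbitrarily weak field under which the vacuum,
observed between the pulses, converges up to a phase to $a^*(\xi^+)a(\xi^-)\Omega$. In
the limit, exactly one pair with the prescribed wave functions is created with
probability one.

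Next, let $V_0$ be any pulse, however strong, and apply Theorem \ref{thm:exact} to
$W=(S^{V_0})^{-1}$ with $T$ later than $V_0$. The resulting weak field annihilates all
pairs created by $V_0$ and undoes all of its scattering: $S^{V_0+V}=1$.

\end{document}
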